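\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.5in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Equiangular lines and Incoherent Sets]{Equiangular lines, Incoherent Sets and a Divisibility Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At most $d(d+1)/2$ lines in $\R^d$ can be equiangular. Gillespie showed that a set of this size contains $d$ incoherent lines only when it is one of the four classical examples, in dimensions $2,3,7$ and $23$. His proof passes through quasi-symmetric designs and the list of integer points on an elliptic curve. We give a short proof by linear algebra. If $1/\rho$ is the cosine of the common angle and $d\geq4$, then a single matrix identity shows that $\rho-2$ divides $3$. The only result we assume is Witt's theorem on the Steiner system $S(4,7,23)$, which identifies the example in dimension $23$.
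\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $d\geq2$. A set $\Omega$ of lines through the origin of $\R^d$ is \emph{equiangular} if there is a constant $\kappa\geq 0$ such that unit vectors on distinct lines of $\Omega$ have inner product $\pm\kappa$. Gerzon's \emph{absolute bound} \cite[Theorem 3.5]{lemmens} states that $|\Omega|\leq d(d+1)/2$. Equality occurs for $d=2,3,7$ and $23$. Lattice methods exclude infinitely many of the other candidate dimensions \cite{bmv,nebevenkov,xu}, but have not produced a classification.

A subset of $\Omega$ is \emph{incoherent} if $(u,v)(v,w)(w,u)>0$ whenever $u,v,w$ span three distinct lines of the subset. Such lines are linearly independent, so there are at most $d$ of them. We say that $\Omega$ saturates the \emph{incoherence bound} if it has an incoherent subset of size $d$. Our purpose is to give an elementary proof of the following theorem of Gillespie \cite[Theorem 1.1]{gillespie}.

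\begin{Thm}\label{thm:main}
If a set $\Omega$ of $d(d+1)/2$ equiangular lines in $\R^d$ has an incoherent subset of size $d$, then $d\in\{2,3,7,23\}$ and $\Omega$ is isometric to the example of that dimension in Section \ref{sec:examples}.
\end{Thm}

As in \cite{gillespie}, there is a consequence for spherical designs. A finite subset $X$ of the unit sphere in $\R^d$ is a \emph{tight spherical $5$-design} if $|X|=d(d+1)$ and each polynomial of degree at most $5$ has the same average over $X$ as over the sphere.

\begin{Thm}\label{thm:main2}
If a tight spherical $5$-design $X$ in $\R^d$ has $d$ points with pairwise positive inner products, then $d\in\{2,3,7,23\}$ and, up to isometry, $X$ is the set of unit vectors on the lines of the example of that dimension in Section \ref{sec:examples}.
\end{Thm}

Let us compare our argument with the original one. Put $\rho=\kappa^{-1}$. Both start from Taylor's observation \cite{taylor} that each line outside an incoherent $d$-set splits that set into two parts, whose sizes depend only on $d$ and $\rho$. Gillespie shows, by counting in regular two-graphs, that the smaller parts form a quasi-symmetric $2$-design, and then, by Calderbank's inequality \cite{calderbank}, that they form a $3$-design. (Jorquera and King \cite{jorquera} have extended the $2$-design construction to finite fields.) To bound the dimension he quotes the complete list of integer points on the elliptic curve
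\[
y^2=x^3-x^2-5x+6.
\]
For $d\geq4$ this leaves $\rho=3,5,29$, and he excludes $29$ because a parameter of the $3$-design is not an integer. Finally he appeals to the known uniqueness of the extremal sets of lines, which for $d=23$ is the Goethals--Seidel theorem on the regular two-graph on $276$ points \cite{276lines}. One could instead recognise the design as a tight $4$-design (see \cite{cameron}), but the classification of these \cite{ein,bremner} also rests on the solution of a difficult Diophantine equation.

We use none of these results on two-graphs, designs or Diophantine equations. The proof of the absolute bound provides a basis for the symmetric matrices. We expand one matrix of rank two in this basis, and read off that $\rho-2$ divides $3$. This is Proposition \ref{prop:div}, the new step. The two lemmas that precede it are essentially due to Gerzon and Taylor, and we include their short proofs. The general idea of extracting divisibility conditions from identities of degree four is familiar from the work of Bannai, Munemasa and Venkov \cite{bmv}. Remark \ref{rem:lambda} explains how our condition relates to Gillespie's treatment of $\rho=29$.

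Section \ref{sec:prelims} states Witt's theorem and gives the expansion of a symmetric matrix, and Section \ref{sec:examples} recalls the four examples. We determine the dimension in Section \ref{sec:maxinc}, and identify the lines in Section \ref{sec:proofmain}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Steiner systems}
A \emph{Steiner system $S(4,7,23)$} is a family of $7$-subsets, called \emph{blocks}, of a $23$-set such that each $4$-subset lies in exactly one block. The following classical result plays no part in determining the dimension.

\begin{Thm}[Witt \cite{witt}; see also \cite{camvan}]\label{thm:witt}
Up to a permutation of the points there is exactly one Steiner system $S(4,7,23)$. It has $253$ blocks, any two of which meet in $1$ or $3$ points.
\end{Thm}

\subsection{Equiangular lines and Symmetric matrices}
Let $\Omega$ be a set of $n=d(d+1)/2$ equiangular lines in $\R^d$. As $n>d$, the lines are not pairwise orthogonal, so $\rho=\kappa^{-1}$ is defined and $\rho>1$. Form a set $V$ by choosing a vector of length $\sqrt\rho$ on each line. Then
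\[
(v,v)=\rho,\qquad (v,w)=\pm1\qquad\text{for distinct } v,w\in V.
\]

\begin{Lem}\label{lem:gerzon}
We have $\rho^2=d+2$, and every real symmetric $d\times d$ matrix $A$ satisfies
\begin{equation}\label{eq:expand}
(\rho^2-1)A=\sum_{v\in V}\Bigl((v,Av)-\frac{\tr A}{\rho}\Bigr)vv^T.
\end{equation}
\end{Lem}

\begin{proof}
Let $f_v(A)=(v,Av)-\rho^{-1}\tr A$, a linear function of $A$. For $v,w\in V$, the number $f_v(ww^T)=(v,w)^2-1$ equals $\rho^2-1\neq0$ if $v=w$, and $0$ otherwise. Hence the $n$ matrices $ww^T$ are linearly independent, and each satisfies \eqref{eq:expand}. The space of symmetric matrices has dimension $n$, so \eqref{eq:expand} holds for all $A$.

Putting $A=I$ and taking traces gives $(\rho^2-1)d=n(\rho^2-d)$. This rearranges to $(d-1)\rho^2=(d-1)(d+2)$.
\end{proof}

\section{Examples}\label{sec:examples}

For $d=2$ we take the three long diagonals of a regular hexagon; any two are incoherent. For $d=3$ we take the six long diagonals of a regular icosahedron; the three through the vertices of a face are incoherent.

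For $d=7$ and $23$ we use the coordinates of \cite[Section 3]{gillespie}. If $d=7$, let $\B$ consist of all $2$-subsets of $\{1,\ldots,7\}$ and put $(k,m,c)=(2,1,1/\sqrt2)$. If $d=23$, let $\B$ be an $S(4,7,23)$ on $\{1,\ldots,23\}$ and put $(k,m,c)=(7,2,\sqrt3)$. Write $\one_B\in\R^d$ for the characteristic vector of $B$, and $\one$ for the all ones vector. For $B\in\B$ and $1\leq i\leq d$, set
\[
v(B)=(d\one_B-k\one)+c\one,\qquad v(i)=m(d\one_{\{i\}}-\one)-3c\one.
\]
After division by $md^2/2$, the inner products $(v(B),v(C))$, $(v(B),v(i))$ and $(v(i),v(j))$ are respectively
\[
\frac2m|B\cap C|-m,\qquad 2|B\cap\{i\}|-1,\qquad 2m\delta_{ij}+1.
\]
These vectors therefore span $28$ equiangular lines in $\R^7$ and $276$ in $\R^{23}$, with $\rho=2m+1$, and the $v(i)$ span $d$ incoherent lines.

\section{Maximal Incoherent Subsets and Divisibility}\label{sec:maxinc}

From now on $\Omega$ satisfies the hypotheses of Theorem \ref{thm:main}. Let $u_1,\ldots,u_d\in V$ span incoherent lines. We choose their signs so that $(u_1,u_i)=1$ for all $i>1$, and incoherence then gives $(u_i,u_j)=1$ for all $i\neq j$. Their Gram matrix $(\rho-1)I+J$, where $J$ is the all ones matrix, is positive definite, so they form a basis of $\R^d$. Put
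\[
W=V\setminus\{u_1,\ldots,u_d\},\qquad s=u_1+\cdots+u_d,\qquad N=d+\rho-1=\rho^2+\rho-3.
\]
Thus $(u_i,s)=N>0$ for every $i$. We choose the sign of each $v\in W$ so that $(v,s)\geq0$.

\subsection{Taylor's equation}
The second assertion below is a form of \cite[Theorem 5.4]{taylor}.

\begin{Lem}\label{lem:taylor}
For all $x,y\in\R^d$,
\begin{equation}\label{eq:inner}
(\rho-1)(x,y)=\sum_{i=1}^d(x,u_i)(y,u_i)-\frac{(x,s)(y,s)}{N}.
\end{equation}
Moreover, $(v,s)$ is the same integer $z\geq0$ for all $v\in W$, and
\begin{equation}\label{eq:z}
z^2=(\rho-2)N=(d-3)(\rho-1)+1.
\end{equation}
\end{Lem}

\begin{proof}
For $y=u_j$ the right side of \eqref{eq:inner} is $(\rho-1)(x,u_j)+(x,s)-(x,s)$, so \eqref{eq:inner} follows by linearity. Let $v\in W$. Each $(v,u_i)$ is $\pm1$, so $(v,s)$ is an integer, and \eqref{eq:inner} with $x=y=v$ gives $(v,s)^2=(d-\rho(\rho-1))N$. Substituting $d=\rho^2-2$ gives both expressions in \eqref{eq:z}.
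\end{proof}

\subsection{The divisibility condition}

\begin{Prop}\label{prop:div}
If $d\geq4$, then $\rho$ is an integer and $\rho-2$ divides $3$. Consequently $d=7$ or $23$.
\end{Prop}

\begin{proof}
As $d\neq3$, equation \eqref{eq:z} shows that $\rho$ is rational. Since $\rho^2=d+2$, it is an integer, and $\rho\geq3$.

Let $a=u_1-u_2$. Then $(a,u_1)=\rho-1=-(a,u_2)$, while $a$ is orthogonal to $u_3,\ldots,u_d$ and to $s$. So the symmetric matrix $A=as^T+sa^T$ has trace $0$, and $u_1^TAu_3=(\rho-1)N$. Multiplying \eqref{eq:expand} by $u_1^T$ on the left and by $u_3$ on the right, we obtain
\[
(\rho^2-1)(\rho-1)N=\sum_{v\in V}2(v,s)(v,a)(v,u_1)(v,u_3).
\]
The term $v=u_1$ is $2N(\rho-1)\rho$, the term $v=u_2$ is $-2N(\rho-1)$, and the terms $v=u_3,\ldots,u_d$ vanish. Each term with $v\in W$ is an integer multiple of $(v,s)=z$. Hence $(\rho^2-1)(\rho-1)N=2(\rho-1)^2N+zt$ for some integer $t$, that is,
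\begin{equation}\label{eq:key}
(\rho-1)^3N=zt.
\end{equation}
We square this, substitute $z^2=(\rho-2)N$ and cancel $N$, to get
\[
(\rho-1)^6(\rho^2+\rho-3)=(\rho-2)t^2.
\]
The left side is congruent to $3$ modulo $\rho-2$, so $\rho-2$ divides $3$. Therefore $\rho=3$ or $5$, and $d=\rho^2-2$ is $7$ or $23$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:main2}}\label{sec:proofmain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:div}, $d\in\{2,3,7,23\}$. The examples in Section \ref{sec:examples} satisfy the hypotheses, so it remains to show that $d$ determines $\Omega$ up to isometry.

For $v\in W$ let $B_v=\{i:(v,u_i)=-1\}$, and let $\B=\{B_v:v\in W\}$. The Gram matrix of the basis $u_1,\ldots,u_d$ depends only on $d$ and is unchanged by reordering the basis. Also, a vector is determined by its inner products with a basis. Hence the $\binom d2$ sets $B_v$ are distinct, and it suffices to show that $\B$ is unique up to a permutation of $\{1,\ldots,d\}$.

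Since $z=(v,s)=d-2|B_v|$, all members of $\B$ have size $k=(d-z)/2$. By \eqref{eq:z} the values are as follows.
\[
\begin{array}{c|cccc}
d&2&3&7&23\\ \hline
z&0&1&3&9\\
k&1&1&2&7\\
|\B|&1&3&21&253
\end{array}
\]
So $\B$ consists of one singleton if $d=2$, of all singletons if $d=3$, and of all pairs if $d=7$.

If $d=23$, then $\rho=5$ and $N=27$. For distinct $v,w\in W$, equation \eqref{eq:inner} reads
\[
4(v,w)=23-2\bigl(14-2|B_v\cap B_w|\bigr)-3,
\]
so $|B_v\cap B_w|=2+(v,w)\leq3$. No $4$-set therefore lies in two members of $\B$. As $253\binom74=8855=\binom{23}4$, every $4$-set lies in exactly one. Thus $\B$ is an $S(4,7,23)$, which is unique by Theorem \ref{thm:witt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By \cite[Theorem 5.12 and Example 8.3]{dgs}, a tight spherical $5$-design in $\R^d$ is the set of unit vectors on $d(d+1)/2$ equiangular lines. The $d$ given points span distinct lines, and these lines are incoherent. Hence Theorem \ref{thm:main} applies.
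\end{proof}

\begin{Rem}\label{rem:lambda}
The integer in \eqref{eq:key} is
\[
t=2\sum_{v\in W}\bigl((v,u_3)-(v,u_1)(v,u_2)(v,u_3)\bigr).
\]
If every $j$-set lies in $\lambda_j$ members of $\B$ for $j=1,2,3$, then $t=8(\lambda_1-3\lambda_2+2\lambda_3)$. For $d=23$, for instance, $t=8(77-63+10)=192$ and \eqref{eq:key} reads $4^3\cdot27=9\cdot192$. So the integrality of $t$ is closely related to that of $\lambda_3$, which is used in \cite{gillespie} to exclude the single value $\rho=29$. Applied to all $\rho$ at once, it removes the need to find the integer solutions of \eqref{eq:z}, which is the elliptic curve of Section \ref{sec:intro}.
\end{Rem}

\end{document}
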